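\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\DCF}{\operatorname{DCF}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\MD}{\operatorname{MD}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
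\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Uu}{\mathbb U}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\EE}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title[Lascar rank one and infinite Morley rank]{Definable sets of Lascar rank one and infinite Morley rank in partial differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a differentially closed field of characteristic zero with $m\geqslant3$ commuting derivations, we construct definable sets of Lascar rank $1$ whose Morley rank is any prescribed nonzero ordinal below $\omega^{m-1}$. This answers a question of Kowalski negatively for every $m\geqslant3$. With one or two derivations, we obtain definable sets of Lascar rank $1$ and any positive finite Morley rank.
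\end{abstract}
\maketitle

\section{Introduction and main result}

The Lascar rank $U(V)$ of a definable set $V$ is the supremum of the Lascar ranks of the complete types in $V$. It is much more restrictive to ask that a definable set have Lascar rank one than to ask this of a single type. A minimal type can have large Morley rank because it is a limit of types of large Lascar rank. Inside a set of Lascar rank one, Morley rank can only come from minimal types accumulating at other minimal types.

Hrushovski and Scanlon~\cite{HS} showed that the two ranks can differ on definable sets in $\DCF_0$, and Freitag and Moosa~\cite{FM} showed that they agree in dimension two. In $\DCF_0$ one of the ranks is finite exactly when the other is. In $\DCF_{0,m}$, McGrail~\cite{McGrail} bounded Morley rank from above in terms of the Kolchin polynomial, but the matching lower bound for Lascar rank is false by the work of S\"uer~\cite{Suer}. There are even infinite-dimensional strongly minimal sets, by work of Freitag, Kowalski and Le\'on S\'anchez announced in~\cite{Kow}.

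Our starting point is the recent theorem of Kowalski~\cite{Kow} that the generic type of the inviscid Burgers equation in $\DCF_{0,2}$ is strictly disintegrated, of Lascar rank $1$ and of Morley rank $\omega$. This type is a limit of types of unbounded finite Lascar rank, and every definable set containing it has infinite Lascar rank. Kowalski therefore asked, at the end of~\cite{Kow}, whether finite Lascar rank implies finite Morley rank for \emph{definable sets} in $\DCF_{0,m}$. We show that it does not once $m\geqslant3$, even for sets of Lascar rank one.

Throughout, $m\geqslant1$, $d=m-1$, and
\[
 (\Uu;\Delta)\models\DCF_{0,m},\qquad \Delta=\{\partial_1,\ldots,\partial_d,D\},
\]
is a monster model.

\begin{theorem}\label{main}
Let $1\leqslant\alpha<\max(\omega,\omega^{m-1})$. There are a finitely generated differential field $K\subseteq\Uu$, a $K$-definable set $V\subseteq\Uu$ and a type $p\in S_1(K)$ in $V$ such that
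\[
 U(p)=U(V)=1,\qquad \RM(p)=\RM(V)=\alpha,\qquad \MD(V)=1.
\]
Moreover, the whole set $V$ is strictly disintegrated: $\acl(K\cup B)\cap V=B$ for every $B\subseteq V$.
\end{theorem}

In particular, $\DCF_{0,3}$ has a definable set with $U(V)=1$ and $\RM(V)=\omega$. A definable set of finite Lascar rank in $\DCF_{0,m}$ always has Morley rank below $\omega^m$ (Remark~\ref{final}). So the theorem is optimal for $m=1$, and as $m$ varies, the Morley ranks of definable sets of Lascar rank one are exactly the nonzero ordinals below $\omega^\omega$. For a fixed $m\geqslant2$ we do not decide the range $\omega^{m-1}\leqslant\alpha<\omega^m$. Thus Kowalski's question remains open for $m=2$.

The proof combines two constructions. The first starts from a system of differential equations none of whose solutions generates a new constant. We turn the independent variables of the system into unknowns and subject them to an equation with generic coefficients. Distinct solutions of the new system are then independent, while its types correspond exactly to the prime differential ideals of the old one. The solution set has Lascar rank one, and its Morley rank is given by the Cantor--Bendixson rank of the space of these ideals.

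The second construction supplies the system. Its main part is a linear evolution equation for a vector $u$ of functions of $z_1,\ldots,z_d,t$. A monodromy argument shows that the only further algebraic differential conditions which a solution can satisfy are the vanishing of some derivatives of $u$ with respect to $z_1,\ldots,z_d$. The prime differential ideals are therefore indexed by downward closed subsets of $\NN^d$, and these form a space of infinite Cantor--Bendixson rank when $d\geqslant2$.

Several ingredients come from elsewhere. As in~\cite{Kow}, we deduce minimality from an independence theorem and use Lie derivatives of K\"ahler differentials. The change of independent variables was suggested by the implicit solutions $s+tx=P(x)$ of the Burgers equation used there. DeVilbiss and Freitag~\cite{DF} used differentially generic coefficients to obtain strong minimality. Passing to the Lie algebra generated by the vector fields attached to such coefficients is a basic device of control theory~\cite{SJ}. For $m=1$ our system is a power of a Manin kernel, and the properties we need are those used by Bell, Launois, Le\'on S\'anchez and Moosa~\cite{BLLM} to refute the Poisson Dixmier--Moeglin equivalence.

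Section~\ref{sec2} contains the preliminaries, the first construction and the independence theorem. Section~\ref{sec3} treats the linear system. In Section~\ref{sec4} we compute the ranks, prove Theorem~\ref{main}, and close with some remarks and a question.

\section{Preliminaries and the independence theorem}\label{sec2}

The theory $\DCF_{0,m}$ is $\omega$-stable and eliminates quantifiers. Forking independence is algebraic independence of the generated differential fields, and $\tp(a/K)$ is stationary if $K\langle a\rangle$ is a regular extension of the differential field $K$; see~\cite{McGrail}. We put $k=\mathbb Q^{\mathrm{alg}}$ and regard it as a subfield of both $\Uu$ and $\CC$. We use multi-index notation, with unit vectors $e_j$; thus $\partial^a=\partial_1^{a_1}\cdots\partial_d^{a_d}$ for $a\in\NN^d$. We need the following classical results.

\begin{fact}\label{facts}
Consider fields of characteristic zero with $m$ commuting derivations.
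\begin{enumerate}
\item A finite tuple is differentially algebraic over $K$ if and only if its derivatives of order at most $r$ have transcendence degree $O(r^{m-1})$ over $K$ \cite[Chapter~II, \S12]{Kolchin}.
\item If $K$ contains $m$ elements with nonzero Jacobian determinant, then every finitely generated differentially algebraic extension of $K$ is differentially generated by one element \cite[Chapter~II, \S8]{Kolchin}.
\item Let $K$ be a countable differential field of meromorphic functions on a domain in $\CC^m$. Every finitely generated differential extension of $K$ embeds over $K$ into the differential field of meromorphic functions on a subdomain \textup{(}Seidenberg~\cite{Seid}; see \cite[Theorem~1]{PPR}\textup{)}.
\end{enumerate}
\end{fact}

Let $R$ be a $k$-algebra with commuting $k$-derivations $\delta_1,\ldots,\delta_m$. We write $\Sp(R)$ for its set of prime differential ideals. It carries the \emph{constructible} topology, generated by the sets $\{\pp:\varphi\in\pp\}$, for $\varphi\in R$, and their complements. We put $F_\pp=\Frac(R/\pp)$.

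\begin{definition}
We call $R$ \emph{admissible} if it has elements $z=(z_1,\ldots,z_m)$ and $y=(y_1,\ldots,y_n)$ such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $R$ is differentially generated over $k$ by $z$ and $y$, and $(\delta_iz_j)$ is the identity matrix;
\item for each $\pp\in\Sp(R)$, the field $F_\pp$ is differentially algebraic over $k$;
\item for each $\pp\in\Sp(R)$, the field of constants of $F_\pp$ is $k$.
\end{enumerate}
\end{definition}

Fix an admissible $R$ for the rest of this section. Let $g_1=1,g_2,\ldots,g_q$ list the monomials in $z$ of degree at most $3$, followed by $y_1,\ldots,y_n$. Choose elements $b_{jl}\in\Uu$, for $1\leqslant j\leqslant m$ and $1\leqslant l\leqslant q$, which are $\Delta$-independent over $k$, and let $K=k\langle b\rangle$. We define $X_R$ to be the set of $k$-algebra homomorphisms $x:R\to\Uu$ satisfying
\begin{align}
 &\det\bigl(\partial x(z_j)\bigr)_{\partial\in\Delta,\ j\leqslant m}\neq0,\label{X1}\\
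 &\partial x(\varphi)=\sum_{j}\partial x(z_j)\cdot x(\delta_j\varphi)
   &&(\partial\in\Delta,\ \varphi\in R),\label{X2}\\
 &Dx(z_j)=\sum_{l} b_{jl}\,x(g_l)&&(1\leqslant j\leqslant m).\label{X3}
\end{align}
The first two conditions say that $x(y)$ solves the equations of $R$ in the coordinates $x(z)$. The third is the generic equation imposed on these coordinates.

\begin{lemma}\label{definable}
The map $x\mapsto(x(z),x(y))$ identifies $X_R$ with a $K$-definable subset of $\Uu^{m+n}$. For each $\varphi\in R$, the function $x\mapsto x(\varphi)$ is $K$-definable, and $x(\varphi)\in K\langle x\rangle$. The map $x\mapsto\ker x$ sends $X_R$ onto $\Sp(R)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Uu^m$ have nonzero Jacobian determinant. The $\Uu$-span of $\Delta$ has a unique basis $\delta_1^\zeta,\ldots,\delta_m^\zeta$ for which $(\delta_i^\zeta\zeta_j)$ is the identity matrix. These derivations commute, since their brackets lie in this span and annihilate $\zeta$. For $\zeta=x(z)$, condition~\eqref{X2} means that $x\circ\delta_j=\delta_j^\zeta\circ x$ for all $j$. Hence $\ker x\in\Sp(R)$, and $x(\varphi)$ is a differential rational function of $(x(z),x(y))$. Conversely, a tuple $(\zeta,\eta)$ comes from a homomorphism satisfying~\eqref{X2} exactly when it satisfies all differential polynomial relations of $(z,y)$ over $k$, with $\delta_j$ read as $\delta_j^\zeta$. By the Ritt--Raudenbush basis theorem, finitely many of these relations suffice. This proves definability.

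Now let $\pp\in\Sp(R)$. Take indeterminates $z_{j,a}$ for $1\leqslant j\leqslant m$ and $0\neq a\in\NN^d$, put $z_{j,0}=z_j\in F_\pp$, and let
\[
 L_\pp=\Frac\bigl(K\otimes_kF_\pp(z_{j,a}:a\neq0)\bigr),\qquad v_j=\sum_lb_{jl}g_l\in L_\pp .
\]
We extend first the $\partial_i$ and then $D$ from $K$ to $L_\pp$ by setting, for $\varphi\in F_\pp$,
\[
 \partial_i\varphi=\sum_jz_{j,e_i}\delta_j\varphi,\qquad
 \partial_iz_{j,a}=z_{j,a+e_i},\qquad
 D\varphi=\sum_jv_j\delta_j\varphi,\qquad
 Dz_{j,a}=\partial^av_j .
\]
As the $\delta_j$ commute, we have $[\partial,\partial']\varphi=\sum_j([\partial,\partial']z_j)\,\delta_j\varphi$ for $\partial,\partial'\in\Delta$ and $\varphi\in F_\pp$. So commutation need only be checked on the $z_{j,a}$, where it is immediate, first for the $\partial_i$ and then for $D$ and $\partial_i$. The entries $z_{j,e_i}$ and $v_j$ of the Jacobian matrix of $z$ are algebraically independent over $F_\pp$, so its determinant is nonzero. Composing $R\to L_\pp$ with a $\Delta$-embedding of $L_\pp$ in $\Uu$ over $K$, we get a point of $X_R$ with kernel $\pp$.
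\end{proof}

The next lemma is well known, and explains the choice of degree $3$.

\begin{lemma}\label{witt}
The Lie algebra $\sum_jk[z]\delta_j$ is generated over $k$ by the $z^a\delta_j$ with $|a|\leqslant3$.
\end{lemma}

\begin{proof}
We obtain $z^a\delta_j$, for $a\in\NN^m$ with $|a|\geqslant4$, by induction on $|a|$. If $a_j\notin\{0,3\}$, we use
$[z_j^2\delta_j,z^{a-e_j}\delta_j]=(a_j-3)z^a\delta_j$.
Otherwise $a_i\geqslant1$ for some $i\neq j$, and we use
$[z_iz_j\delta_j,z^{a-e_i}\delta_j]=(a_j-1)z^a\delta_j$.
\end{proof}

We come to the independence theorem. It makes no genericity assumption on the points.

\begin{theorem}\label{independence}
Let $x_1,\ldots,x_N\in X_R$ be pairwise distinct, let $F_i=\Frac x_i(R)$, and let $F$ be the compositum of the $F_i$.
\begin{enumerate}
\item Each $F_i$ is linearly disjoint over $k$ from the compositum of the others.
\item The family consisting of all $\partial^ax_i(z_j)$ with $0\neq a\in\NN^d$, together with all $\Delta$-derivatives of the $b_{jl}$, is algebraically independent over $F$.
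\end{enumerate}
\end{theorem}

\begin{proof}
For $r\geqslant0$, let $E_r$ be the field generated over $k$ by the entries of
\[
 x_i(\delta^cy)\quad(c\in\NN^m,\ |c|\leqslant r),\qquad
 \partial^ax_i(z)\quad(a\in\NN^d,\ |a|\leqslant r),
\]
for $1\leqslant i\leqslant N$. Put $E=\bigcup_rE_r$, so that $F\subseteq E$. By (A2) and Fact~\ref{facts}(i),
\begin{equation}\label{growth}
 \trdeg(E_r/k)=O(r^{m-1}).
\end{equation}
By~\eqref{X2}, each of $\partial_1,\ldots,\partial_d$ maps $E_r$ into $E_{r+1}$. Conditions~\eqref{X2} and~\eqref{X3} give $Dx_i(\varphi)=\sum_{j,l}b_{jl}\,x_i(g_l\delta_j\varphi)$, and so, for $c\in\NN^d$,
\begin{equation}\label{Dformula}
 D\partial^cx_i(\varphi)=\sum_{j,l}\sum_{a\leqslant c}\binom ca\,\partial^ab_{jl}\cdot\partial^{c-a}x_i(g_l\delta_j\varphi).
\end{equation}
Apply this to the generators of $E_r$, noting that $x_i(g_l)\in E_0$. By the Leibniz rule, for every $f\in E_r$ we get a finite sum
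\begin{equation}\label{expansion}
 Df=\sum_{j,l,a}\partial^ab_{jl}\cdot f_{jla},\qquad f_{jla}\in E_{r+1}.
\end{equation}
In particular, the compositum $L=KE$ is a $\Delta$-field.

\medskip\noindent\textbf{Claim 1.} The $\Delta$-derivatives of the $b_{jl}$ are algebraically independent over $E$.

\begin{proof}[Proof of Claim 1]
Elements of $L$ are algebraically independent over $k$ exactly when their differentials in $\Omega_{L/k}$ are linearly independent over $L$. The elements of $\Delta$ act on $\Omega_{L/k}$ by the commuting Lie derivatives $\partial(f\,\dd g)=\partial f\,\dd g+f\,\dd(\partial g)$. Let $S_r$ be the $L$-span of $\dd E_r$, so that $\dim S_r=\trdeg(E_r/k)$. Let $B$ be the subspace with basis $\dd(\partial^aD^hb_{jl})$, and let $B_h$ be the span of the basis vectors in which the exponent of $D$ is less than $h$. We must show that $S_r\cap B=0$ for every $r$.

We have $\partial_iS_r\subseteq S_{r+1}$, $\partial_iB_h\subseteq B_h$ and $DB_h\subseteq B_{h+1}$. By~\eqref{expansion}, also $DS_r\subseteq S_{r+1}+B_1$. Induction gives
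\begin{equation}\label{shift}
 \partial^aD^hS_r\subseteq S_{r+|a|+h}+B_h .
\end{equation}
Order the basis of $B$ lexicographically by $(h,a,j,l)$. The \emph{leader} of a nonzero element of $B$ is the largest basis vector occurring in it. Suppose that $0\neq\eta\in S_{r_0}\cap B$. The leader of $\partial^aD^h\eta$ is obtained by applying $\partial^aD^h$ to the leader of $\eta$, so it is larger than every basis vector of $B_h$. By~\eqref{shift}, some element of $S_{r_0+|a|+h}\cap B$ has this same leader. Different pairs $(a,h)$ give different leaders. Hence $\dim S_{r_0+r}\geqslant\binom{r+m}{m}$ for all $r$, contradicting~\eqref{growth}.
\end{proof}

Claim~1 has two consequences. First, the tuples $x_i(z)$ are pairwise distinct. Indeed, if $x_i(z)=x_{i'}(z)$, then~\eqref{X3} gives $\sum_lb_{1l}(x_i(g_l)-x_{i'}(g_l))=0$. Thus $x_i(y)=x_{i'}(y)$, and so $i=i'$. Second, the coefficients in~\eqref{expansion} are unique, so each map $f\mapsto f_{jla}$ is a $k$-derivation of $E$.

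To describe these derivations, let $\sigma=(\sigma_1,\ldots,\sigma_d)$ be indeterminates, and consider the Taylor homomorphisms
\[
 \hat x_i:R\longrightarrow E[[\sigma]],\qquad
 \hat x_i(\varphi)=\sum_{c\in\NN^d}\partial^cx_i(\varphi)\frac{\sigma^c}{c!}.
\]
We let derivations of $E$ act on $E[[\sigma]]$ coefficientwise. If $m=1$, then $E[[\sigma]]=E$ and the ideal $(\sigma)$ is zero.

\medskip\noindent\textbf{Claim 2.} Given $i_0\leqslant N$, $j\leqslant m$, $a\in\NN^d$ and $h\geqslant1$, there is a $k$-derivation $\xi$ of $E$ such that for all $\varphi\in R$ we have, modulo $(\sigma)^h$,
\[
 \xi\hat x_{i_0}(\varphi)\equiv\sigma^a\hat x_{i_0}(\delta_j\varphi),\qquad
 \xi\hat x_i(\varphi)\equiv0\quad(i\neq i_0).
\]

\begin{proof}[Proof of Claim 2]
Let $\mathfrak g$ be the set of $k$-derivations $\theta$ of $R$ such that for every $c\in\NN^d$ there is a $k$-derivation $\xi_{\theta,c}$ of $E$ with
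\[
 \xi_{\theta,c}\,\hat x_i(\varphi)=\sigma^c\,\hat x_i(\theta\varphi)\qquad(1\leqslant i\leqslant N,\ \varphi\in R).
\]
This is a Lie algebra over $k$, as we can take $\xi_{[\theta,\theta'],c}=[\xi_{\theta,c},\xi_{\theta',0}]$. It contains every $g_l\delta_j$: by~\eqref{Dformula}, the derivation $f\mapsto c!\,f_{jlc}$ has the required property. By Lemma~\ref{witt}, it contains $k[z]\delta_j$. Taking $E$-linear combinations of the $\xi_{\theta,c}$, we obtain for every polynomial $Q\in E[\sigma][Z_1,\ldots,Z_m]$ a derivation $\xi$ with
\[
 \xi\hat x_i(\varphi)=Q(\hat x_i(z))\,\hat x_i(\delta_j\varphi)\qquad(1\leqslant i\leqslant N,\ \varphi\in R).
\]
For $i\neq i_0$, some coordinate of $\hat x_{i_0}(z)-\hat x_i(z)$ is a unit. Lagrange interpolation over the ring $E[\sigma]/(\sigma)^h$ therefore gives $Q$ with $Q(\hat x_{i_0}(z))\equiv\sigma^a$ and $Q(\hat x_i(z))\equiv0$ for $i\neq i_0$.
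\end{proof}

Apply Claim~2 with $0<|a|<h$. Comparing constant terms, we see that $\xi$ vanishes on $F$. Taking $\varphi=z_1,\ldots,z_m$, we see that $\xi$ sends $\partial^ax_{i_0}(z_j)$ to $a!$ and annihilates all the other $\partial^cx_i(z_{j'})$ with $|c|<h$. So the elements $\partial^cx_i(z_{j'})$ with $0<|c|<h$ are algebraically independent over $F$. Since $h$ is arbitrary, this and Claim~1 prove~(ii).

Now apply Claim~2 with $a=0$ and $h=1$. We get derivations $\xi_1,\ldots,\xi_m$ of $E$ which act as $\delta_1,\ldots,\delta_m$ on $F_{i_0}\cong F_{\ker x_{i_0}}$ and vanish on the compositum $F'$ of the other $F_i$. If~(i) fails for $i_0$, take a shortest relation $\sum_\nu f_\nu f'_\nu=0$ in which the $f'_\nu\in F'$ are linearly independent over $k$, the $f_\nu$ lie in $F_{i_0}$, and $f_1=1$. Each $\xi_j$ turns it into a shorter relation, so $\xi_jf_\nu=0$ for all $j$ and $\nu$. By (A3), all the $f_\nu$ lie in $k$, a contradiction.
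\end{proof}

\begin{corollary}\label{types}
For $x\in X_R$, the type $\tp(x/K)$ and the ideal $\pp=\ker x$ determine each other. This type, denoted by $p_\pp$, is stationary and nonalgebraic, and $x$ is differentially algebraic over $K$. Any set of distinct elements of $X_R$ is independent over $K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{independence} with $N=1$, the assignments $\varphi\mapsto x(\varphi)$ and $z_{j,a}\mapsto\partial^ax(z_j)$ define an embedding over $K$ of the field $L_\pp$ from the proof of Lemma~\ref{definable} into $\Uu$. It is differential by~\eqref{X2} and~\eqref{X3}, and its image is $K\langle x\rangle$. Quantifier elimination shows that $\pp$ determines $\tp(x/K)$, and the converse follows from Lemma~\ref{definable}. The extension $L_\pp/K$ is regular because $k$ is algebraically closed, and $z_1$ is transcendental over $K$. The $\Delta$-derivatives of $x$ of order at most $r$ lie in $KE_r$, so $x$ is differentially algebraic over $K$ by~\eqref{growth}.

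For distinct $x_1,\ldots,x_N$, the theorem shows that $K$ and the $N$ fields $F_i(\partial^ax_i(z):a\neq0)$ are algebraically independent over $k$. Hence the fields $K\langle x_i\rangle$ are algebraically independent over $K$.
\end{proof}

\section{A linear system with few differential ideals}\label{sec3}

In this section $m\geqslant2$. We write $s=(z_1,\ldots,z_d)$, $t=z_m$ and $\delta^a=\delta_1^{a_1}\cdots\delta_d^{a_d}$ for $a\in\NN^d$. Fix an integer $\kappa\geqslant1$. We consider vectors $u=(u^1,\ldots,u^\kappa)$ made of $\kappa$ blocks $u^\nu=(u^\nu_1,u^\nu_2,u^\nu_3)$. Let $\EE_{ij}$ denote the $3\times3$ matrix units. Let $A_1,\ldots,A_N$, where $N=\kappa(2d+3)$, list the operators which act on a single block as one of
\begin{equation}\label{operators}
 \EE_{12},\qquad\EE_{23},\qquad Q\,\EE_{31}\quad\text{with }Q\in\{1,\delta_1,\ldots,\delta_d,z_1\delta_1,\ldots,z_d\delta_d\},
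\end{equation}
and as zero on the other blocks. Note that $A_l^2=0$. Choose positive real numbers $\lambda_1,\ldots,\lambda_N\in k$ such that $1,\lambda_1,\ldots,\lambda_N$ are linearly independent over $\mathbb Q$. Our system has unknowns $u$ and $c=(c_1,\ldots,c_N)$, with all $c_l\neq0$, and reads
\begin{equation}\label{system}
 \delta_jc_l=0\ \ (j\leqslant d),\qquad t\,\delta_mc_l=\lambda_lc_l,\qquad
 t(t-1)\,\delta_mu=\sum_{l=1}^Nc_lA_lu .
\end{equation}
Its coordinate ring is
\[
 R_\kappa=k\Bigl[z,\frac1{t(t-1)},c_1^{\pm1},\ldots,c_N^{\pm1}\Bigr]
 \bigl[\delta^au^\nu_i:a\in\NN^d,\ \nu\leqslant\kappa,\ i\leqslant3\bigr].
\]
Here $z$, $c$ and the $\delta^au_i^\nu$ are algebraically independent, and $\delta_m(\delta^au)$ is defined by applying $\delta^a$ to the last equation of~\eqref{system}. The derivations commute on the generators, hence on $R_\kappa$.

A \emph{down-set} is a downward closed subset of a partially ordered set, possibly empty. We order $\NN^d$ coordinatewise. For a tuple $\Lambda=(\Lambda_1,\ldots,\Lambda_\kappa)$ of down-sets of $\NN^d$, let $\pp_\Lambda$ be the prime ideal of $R_\kappa$ generated by the $\delta^au_i^\nu$ with $a\notin\Lambda_\nu$. It is a differential ideal because
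\begin{equation}\label{commute}
 \delta^a\circ z_j\delta_j=(z_j\delta_j+a_j)\circ\delta^a\qquad(j\leqslant d).
\end{equation}
We will show that there are no other prime differential ideals. By Seidenberg's theorem, this is a question about holomorphic solutions.

Fix an open polydisc $P\subseteq\CC^d$. Let $\OO$ be the space of holomorphic maps $P\to(\CC^3)^\kappa$, with the topology of locally uniform convergence. Let $\Gamma$ be the group of automorphisms of $\OO$ generated by the operators $1+\gamma A_l$, for $\gamma\in\CC$ and $l\leqslant N$. We first show that its orbits are large.

\begin{lemma}\label{density}
Let $v\in\OO$ and $s^0\in P$. For each $\nu\leqslant\kappa$, let $J_\nu\subseteq\NN^d$ be a finite set such that $\delta^av^\nu\neq0$ for all $a\in J_\nu$. Then the tuples
\[
 \bigl(\delta^a\tilde v^\nu_i(s^0):\nu\leqslant\kappa,\ i\leqslant3,\ a\in J_\nu\bigr),\qquad\tilde v\in\Gamma v,
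\]
form a Zariski dense subset of the corresponding affine space.
\end{lemma}

\begin{proof}
The group $\Gamma$ is a product over the blocks, so we may assume $\kappa=1$ and write $J=J_1$. Let $\mathcal A$ be the unital $\CC$-algebra generated by the $\delta_j$ and $z_j\delta_j$ with $j\leqslant d$. For distinct $i,j,l$ and $Q,Q'\in\mathcal A$, the group commutator of $1+Q\EE_{ij}$ and $1+Q'\EE_{jl}$ is $1+QQ'\EE_{il}$. Hence $\Gamma$ contains $\mathrm{SL}_3(\CC)$. Conjugating by signed permutation matrices and using commutators again, we find that $\Gamma$ contains $1+Q\EE_{ij}$ for all $Q\in\mathcal A$ and $i\neq j$.

Let $f$ be holomorphic on $P$, with $\delta^af\neq0$ for all $a\in J$. We claim that the linear map
\begin{equation}\label{onto}
 \mathcal A\longrightarrow\CC^J,\qquad Q\longmapsto\bigl((\delta^aQf)(s^0)\bigr)_{a\in J}
\end{equation}
is onto. Given $a\in J$, choose $a'$ with $(\delta^{a+a'}f)(s^0)\neq0$, and a polynomial $\chi$ in $d$ variables which is $1$ at $a$ and $0$ on $J\setminus\{a\}$. The operators $\theta_j=(z_j-s^0_j)\delta_j$ belong to $\mathcal A$, and $\chi(\theta)$ multiplies the Taylor coefficient of index $a''$ at $s^0$ by $\chi(a'')$. So~\eqref{onto} sends $\chi(\theta)\delta^{a'}$ to a nonzero multiple of the basis vector indexed by $a$. This proves the claim.

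After applying a suitable element of $\mathrm{SL}_3(\CC)$, we may assume that $\delta^av_3\neq0$ for all $a\in J$. Adding elements of $\mathcal Av_3$ to $v_1$ and $v_2$, we can give $\delta^av_1(s^0)$ and $\delta^av_2(s^0)$ arbitrary nonzero values for $a\in J$. Then, adding an element of $\mathcal Av_1$ to $v_3$, we can give the $\delta^av_3(s^0)$ arbitrary values.
\end{proof}

Next we obtain the generators of $\Gamma$ from monodromy. Put $t=\ee^\tau$. Locally, the first two equations of~\eqref{system} say that $c_l=\eps_l\ee^{\lambda_l\tau}$ for some $\eps\in\CC^N$, and the third becomes
\begin{equation}\label{evolution}
 \frac{\dd u}{\dd\tau}=\sum_l\eps_lh_l(\tau)A_lu,\qquad h_l(\tau)=\frac{\ee^{\lambda_l\tau}}{\ee^\tau-1}.
\end{equation}
Let $\TT$ be the universal cover of $\CC\setminus2\pi\ii\mathbb Z$. We identify the half-plane $H=\{\operatorname{Re}\tau<0\}$ with one of its lifts to $\TT$. Let $\mu$ be the deck transformation given by a small positive loop around $0$ based in $H$. Put $\rho_l=\ee^{2\pi\ii\lambda_l}$ and $\rho\eps=(\rho_l\eps_l)_l$.

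\begin{lemma}\label{transport}
There are continuous linear automorphisms $\Phi(\eps,\tau)$ and $M(\eps)$ of $\OO$, for $\eps\in\CC^N$ and $\tau\in\TT$, with the following properties.
\begin{enumerate}
\item For $v\in\OO$, the function $(\Phi(\eps,\tau)v)(s)$ is holomorphic on $\CC^N\times\TT\times P$ and solves~\eqref{evolution}. Moreover, $\Phi(0,\tau)=1$.
\item $\Phi(\eps,\tau)$ preserves every closed subspace of $\OO$ which is preserved by all the $A_l$.
\item $\Phi(\eps,\tau+2\pi\ii)=\Phi(\rho\eps,\tau)$ for $\tau\in H$.
\item $\Phi(\eps,\mu\tau)=\Phi(\eps,\tau)M(\eps)$. For each $v\in\OO$, the map $\eps\mapsto M(\eps)v$ is continuous, and $M(\gamma e_l)=1+2\pi\ii\gamma A_l$ for $\gamma\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $w=l_1\ldots l_n$ in the letters $1,\ldots,N$, put $|w|=n$, $A_w=A_{l_1}\cdots A_{l_n}$ and $\eps^w=\eps_{l_1}\cdots\eps_{l_n}$. If $A_w\neq0$, its factors run cyclically through the three kinds of operators in~\eqref{operators}. So at most $\lceil n/3\rceil$ of them involve a differentiation. Let $P_1,P_2\subseteq P$ be compact polydiscs, with $P_1$ in the interior of $P_2$. Cauchy's inequality, applied on $n$ equally spaced intermediate polydiscs, gives a constant $C$ such that
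\begin{equation}\label{cauchy}
 \sup_{P_1}|A_wv|\leqslant(Cn)^{\lceil n/3\rceil}\sup_{P_2}|v|\qquad(v\in\OO,\ |w|=n\geqslant1).
\end{equation}

Call a noncommutative formal series $\sum_wa_ww$ over $\CC$ \emph{small} if $|a_w|\leqslant C_0^{|w|}/|w|!$ for some $C_0$ and all $w$. Products of small series are small, by the binomial formula. The series $\sum_{n\geqslant1}C_1^n(Cn)^{\lceil n/3\rceil}/n!$ converges for every $C_1$. So by~\eqref{cauchy}, for a small series the sum $\sum_wa_w\eps^wA_wv$ converges absolutely and locally uniformly on $\CC^N\times P$, and it defines a continuous operator on $\OO$ for each $\eps$. By absolute convergence, this substitution takes products of small series to compositions of operators.

We use iterated integrals, as in~\cite{Chen}. Put $I_\varnothing=I^*_\varnothing=1$ and
\[
 I_{lw}(\tau)=\int_{-\infty}^\tau h_lI_w,\qquad I^*_{wl}(\tau)=-\int_{-\infty}^\tau I^*_wh_l .
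\]
For $\tau\in H$ we integrate along the horizontal half-line, on which $h_l$ decays exponentially since $\lambda_l>0$. This defines holomorphic functions on $H$, which we continue to $\TT$. By induction, $|I_w(\tau)|$ and $|I^*_w(\tau)|$ are at most $C_0^{|w|}/|w|!$, where $C_0$ is the integral of $\max_l|h_l|$ along the path from $-\infty$ to $\tau$. Thus $I=\sum I_ww$ and $I^*=\sum I^*_ww$ are small, locally uniformly in $\tau$.

With $h=\sum_lh_l\,l$, we have $\dd I/\dd\tau=hI$ and $\dd I^*/\dd\tau=-I^*h$. Hence $I^*I$ is constant, and letting $\tau\to-\infty$ gives $I^*I=1$. Since $I$ has constant term $1$, it is invertible, and so also $II^*=1$. As $h(\mu\tau)=h(\tau)$, the series $I^*(\tau)I(\mu\tau)$ is likewise independent of $\tau$.

Let $\Phi(\eps,\tau)$ and $M(\eps)$ be the operators obtained from $I(\tau)$ and $I^*(\tau)I(\mu\tau)$. They are invertible, and (i), (ii) and the first two assertions of (iv) follow from the construction. The identity $h_l(\tau+2\pi\ii)=\rho_lh_l(\tau)$ gives $I_w(\tau+2\pi\ii)=\rho^wI_w(\tau)$ on $H$, which proves (iii). Finally, $A_l^2=0$ implies $\Phi(\gamma e_l,\tau)=1+\gamma I_l(\tau)A_l$. Since $h_l$ has residue $1$ at $0$, we have $I_l(\mu\tau)=I_l(\tau)+2\pi\ii$, and the formula for $M(\gamma e_l)$ follows.
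\end{proof}

\begin{proposition}\label{analytic}
Let $\Theta\subseteq\CC\setminus\{0,1\}$ be an open disc, and let $(c,u)$ be a holomorphic solution of~\eqref{system} on $P\times\Theta$, with all $c_l\neq0$. Put $\Lambda_\nu=\{a\in\NN^d:\delta^au^\nu\neq0\}$. Then the functions
\[
 z_1,\ldots,z_m,\qquad c_1,\ldots,c_N,\qquad\delta^au_i^\nu\quad(\nu\leqslant\kappa,\ i\leqslant3,\ a\in\Lambda_\nu)
\]
are algebraically independent over $\CC$.
\end{proposition}

\begin{proof}
Lift $\Theta$ to $\TT$ through $t=\ee^\tau$, and write $c_l=\eps^0_l\ee^{\lambda_l\tau}$ with $\eps^0\in(\CC^\times)^N$. Fix $\tau_0$ in the lift, and put $v^0=\Phi(\eps^0,\tau_0)^{-1}u(\cdot,\tau_0)$. Then
\[
 u(\cdot,\tau)=\Phi(\eps^0,\tau)v^0,
\]
because~\eqref{evolution} determines all the $\tau$-derivatives of a solution at $\tau_0$ from its value there. By~\eqref{commute}, each closed subspace $\{v\in\OO:\delta^av^\nu=0\}$ is preserved by the $A_l$. So Lemma~\ref{transport}(ii) gives
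\begin{equation}\label{support}
 \delta^a(v^0)^\nu\neq0\qquad(a\in\Lambda_\nu).
\end{equation}

Suppose that a nonzero polynomial $f$ over $\CC$ vanishes on the listed functions. For $v\in\OO$, let $\mathbf jv$ be the finite tuple of those derivatives $\delta^av_i^\nu$ which correspond to variables of $f$. Define a holomorphic function on $\CC^N\times\TT\times P$ by
\[
 G_v(\eps,\tau,s)=f\Bigl(s,\ \ee^\tau,\ (\eps_l\ee^{\lambda_l\tau})_l,\ \mathbf j\bigl(\Phi(\eps,\tau)v\bigr)(s)\Bigr).
\]
The set $\Sigma=\{v\in\OO:G_v=0\}$ is closed in $\OO$.

\medskip\noindent\textbf{Claim.} If $G_v(\eps,\cdot,\cdot)=0$ for one $\eps\in(\CC^\times)^N$, then $v\in\Sigma$.

\begin{proof}[Proof of Claim]
By Lemma~\ref{transport}(iii), we have $G_v(\rho^n\eps,\tau,s)=G_v(\eps,\tau+2\pi\ii n,s)=0$ for $n\in\NN$ and $\tau\in H$. By Kronecker's theorem, the points $\rho^n\eps$ are dense in the product of the circles of radii $|\eps_l|$. An entire function which vanishes on this product is zero. Hence $G_v$ vanishes on $\CC^N\times H\times P$, and so everywhere.
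\end{proof}

By analytic continuation, $G_{v^0}(\eps^0,\cdot,\cdot)=0$, so $v^0\in\Sigma$. For any $v\in\Sigma$, Lemma~\ref{transport}(iv) gives
\[
 G_{M(\eps)v}(\eps,\tau,s)=G_v(\eps,\mu\tau,s)=0 .
\]
By the Claim, $M(\eps)v\in\Sigma$ for all $\eps\in(\CC^\times)^N$, and by continuity for all $\eps\in\CC^N$. Taking $\eps$ on the coordinate axes, we conclude that $\Sigma$ is $\Gamma$-invariant. Thus $\Gamma v^0\subseteq\Sigma$.

Let $f_0$ be the nonzero homogeneous component of $f$ of least degree in the variables $c$, and let $n$ be this degree. For $v\in\Sigma$, divide the identity $G_v(\gamma\eps,\tau,s)=0$ by $\gamma^n$ and let $\gamma\to0$. Since $\Phi(0,\tau)=1$, we get
\[
 f_0\bigl(s,\ \ee^\tau,\ (\eps_l\ee^{\lambda_l\tau})_l,\ \mathbf jv(s)\bigr)=0
\]
for all $\eps$, $\tau$ and $s$. For fixed $s$, the tuples $\mathbf jv(s)$ with $v\in\Gamma v^0$ are Zariski dense, by~\eqref{support} and Lemma~\ref{density}. The other arguments range over the open set $P\times(\CC\setminus\{0,1\})\times\CC^N$. Hence $f_0=0$, a contradiction.
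\end{proof}

\begin{theorem}\label{primes}
The prime differential ideals of $R_\kappa$ are exactly the ideals $\pp_\Lambda$, and $R_\kappa$ is admissible.
\end{theorem}

\begin{proof}
Let $\pp\in\Sp(R_\kappa)$. As $(\delta_iz_j)$ is the identity matrix, $z$ is algebraically independent over $k$ in $F_\pp$. By Fact~\ref{facts}(iii), we may regard $F_\pp$ as a field of meromorphic functions of $z$. After shrinking the domain, $(c,u)$ is a solution as in Proposition~\ref{analytic}. The sets $\Lambda_\nu$ defined there are down-sets, and $\pp_\Lambda\subseteq\pp$. The ring $R_\kappa/\pp_\Lambda$ is a localization of the polynomial ring in the variables listed in the proposition, so $\pp=\pp_\Lambda$.

The proposition also shows that $F_\pp$ is generated over $k$ by functions which are algebraically independent over $\CC$. Hence $F_\pp\cap\CC=k$, which is (A3). For (A1), let $y$ consist of $1/(t(t-1))$, the $c_l^{\pm1}$ and the $u_i^\nu$. By~\eqref{system}, all derivatives of $y$ of order at most $r$ lie in $k(z,c,\delta^au:a\in\NN^d,\ |a|\leqslant r)$. This gives (A2), by Fact~\ref{facts}(i).
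\end{proof}

\section{Rank computations}\label{sec4}

Let $m\geqslant1$ again, let $R$ be admissible, and let $K$ and $X_R$ be as in Section~\ref{sec2}. We write $\CB(\pp)$ for the Cantor--Bendixson rank of $\pp$ in $\Sp(R)$.

\begin{proposition}\label{ranks}
For every $\pp\in\Sp(R)$, we have
\[
 U(p_\pp)=1\qquad\text{and}\qquad\RM(p_\pp)=1+\CB(\pp).
\]
\end{proposition}

\begin{proof}
Let $q$ be a nonalgebraic global extension of $p_\pp$, and take a Morley sequence of $q$ over a small model which contains $K$ and over which $q$ does not fork. Its terms are distinct, so by Corollary~\ref{types} it is also a Morley sequence of $p_\pp$ over $K$. Its average type is therefore both $q$ and the nonforking extension of $p_\pp$. Thus every forking extension of $p_\pp$ is algebraic, and $U(p_\pp)=1$.

Morley rank is Cantor--Bendixson rank in the space $S$ of global types in $X_R$. The isolated points of $S$ are the realized types. By the first paragraph, the derived space $S'$ consists of the nonforking extensions of the types $p_\pp$. By Lemma~\ref{definable} and Corollary~\ref{types}, the map
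\[
 S'\longrightarrow\Sp(R),\qquad q\longmapsto\{\varphi\in R:(x(\varphi)=0)\in q\}
\]
is a continuous bijection. It is a homeomorphism, since $S'$ is compact and $\Sp(R)$ is Hausdorff. A point of rank $\beta$ in $S'$ has rank $1+\beta$ in $S$, which gives the formula.
\end{proof}

It remains to find points of large Cantor--Bendixson rank.

\begin{lemma}\label{partial}
If $m\geqslant2$, then the zero ideal has rank at least $\omega^{m-2}\cdot\kappa$ in $\Sp(R_\kappa)$.
\end{lemma}

\begin{proof}
Let $Z$ be the disjoint union of $\kappa$ mutually incomparable copies of $\NN^{d-1}$, and let $Y=Z\times\NN$ with the product order. The tuples $\Lambda$ of Section~\ref{sec3} are the down-sets of $Y$, and they form a closed subspace of $2^Y$. Whether a given element of $R_\kappa$ lies in $\pp_\Lambda$ depends only on the intersection of $\Lambda$ with a finite set. So by Theorem~\ref{primes} and compactness, $\Lambda\mapsto\pp_\Lambda$ is a homeomorphism onto $\Sp(R_\kappa)$. It sends $Y$ to the zero ideal.

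Ordering each copy of $\NN^{d-1}$ lexicographically, and placing the copies one after another, extends the order of $Z$ to a well-order of type $\omega^{m-2}\cdot\kappa$. For $\beta\leqslant\omega^{m-2}\cdot\kappa$, let $Z_\beta$ be its initial segment of length $\beta$. Let $\mathcal F_\beta$ be the family of down-sets which are the union of $Z_\beta\times\NN$ and a finite set. We show by induction on $\beta$ that every $\Lambda\in\mathcal F_\beta$ has rank at least $\beta$.

Write $\Lambda$ as an increasing union of finite down-sets $\Lambda^{(r)}$. For $\gamma<\beta$, the down-sets $(Z_\gamma\times\NN)\cup\Lambda^{(r)}$ belong to $\mathcal F_\gamma$, differ from $\Lambda$, and converge to $\Lambda$. So $\Lambda$ has rank greater than every $\gamma<\beta$, as required. The lemma is the case $\Lambda=Y$.
\end{proof}

\begin{lemma}\label{ordinary}
If $m=1$, then for every integer $\kappa\geqslant1$ there is an admissible $R$ such that $\Sp(R)$ has a point of rank at least $\kappa$.
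\end{lemma}

\begin{proof}
Choose $t\in\Uu$ with $Dt=1$. Let $\mathcal E^\sharp$ be the Kolchin closure of the torsion subgroup of the elliptic curve $Y^2=X(X-1)(X-t)$. This Manin kernel is defined over $k(t)$. Since the curve does not descend to the constants, $\mathcal E^\sharp$ is finite-dimensional, strongly minimal and orthogonal to the constants; see~\cite{Marker} for these results of Manin, Buium and Hrushovski--Sokolovi\'c.

The set $W=(\mathcal E^\sharp\setminus\{0\})^\kappa$ is Kolchin closed in $\Uu^{2\kappa}$. Let $R$ be its differential coordinate ring over $k[t]$, with $z_1=t$. Then $\Sp(R)$ is the space of types in $W$ over $k(t)$, and the fields $F_\pp$ are the fields $k(t)\langle a\rangle$ with $a\in W$. Conditions (A1) and (A2) are clear. By orthogonality, a constant of $k(t)\langle a\rangle$ is algebraic over $k(t)$, and hence lies in $k$. This is (A3).

For $n\leqslant\kappa$, let $\mathcal F_n$ be the set of types of tuples in $W$ whose first $n$ entries are independent generic points of $\mathcal E^\sharp$ and whose other entries are torsion points. By strong minimality, a formula true of a tuple with type in $\mathcal F_{n+1}$ remains true when entry $n+1$ is replaced by any point of $\mathcal E^\sharp$ outside a finite set. We can take this to be a nonzero torsion point. So each type in $\mathcal F_{n+1}$ is an accumulation point of $\mathcal F_n$, and by induction the type in $\mathcal F_\kappa$ has rank at least $\kappa$.
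\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\alpha=1+\beta$. By Theorem~\ref{primes} and Lemma~\ref{partial} if $m\geqslant2$, and by Lemma~\ref{ordinary} if $m=1$, there is an admissible $R$ such that $\Sp(R)$ has a point of rank at least $\beta$. All points have ordinal rank, by Proposition~\ref{ranks} and $\omega$-stability. Hence there are $\pp$ with $\CB(\pp)=\beta$ and a clopen neighbourhood of $\pp$ in which all other points have smaller rank. Let $V_0\subseteq X_R$ be the preimage of this neighbourhood under $x\mapsto\ker x$. It is $K$-definable.

By Proposition~\ref{ranks} and the stationarity of $p_\pp$, every $K$-definable subset of $V_0$ which belongs to $p_\pp$ has Lascar rank $1$, Morley rank $\alpha$ and Morley degree $1$. By Corollary~\ref{types}, we have $\acl(K\cup B)\cap V_0=B$ for all $B\subseteq V_0$.

Finally we pass to one variable. Let $x$ realize $p_\pp$. It is differentially algebraic over $K$, and $b_{11},\ldots,b_{m1}\in K$ have nonzero Jacobian determinant. By Fact~\ref{facts}(ii), $K\langle x\rangle=K\langle a\rangle$ for some $a\in\Uu$. By compactness, there is a $K$-definable bijection, sending $x$ to $a$, from a $K$-definable subset of $V_0$ onto a set $V\subseteq\Uu$. Then $V$ and $p=\tp(a/K)$ have all the stated properties.
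\end{proof}

\begin{remark}\label{final}
We end with two comments.
\begin{enumerate}
\item For $m=3$ and $\kappa=1$, the linear part of~\eqref{system} is
\begin{gather*}
 t(t-1)\,\delta_3u_1=c_1u_2,\qquad t(t-1)\,\delta_3u_2=c_2u_3,\\
 t(t-1)\,\delta_3u_3=(c_3+c_4\delta_1+c_5\delta_2+c_6z_1\delta_1+c_7z_2\delta_2)u_1,
\end{gather*}
and the set $X_{R_1}$ itself has Lascar rank $1$, Morley rank $\omega$ and Morley degree $1$. Indeed, a proper down-set $\Lambda$ of $\NN^2$ contains a finite number $n(\Lambda)$ of complete rows and columns, and only finitely many other points. Any other down-set which agrees with $\Lambda$ on a large enough square is contained in $\Lambda$ and has fewer complete rows and columns. By induction, $\Lambda$ has rank at most $n(\Lambda)$. So $\NN^2$ is the only point of infinite rank, and its rank is $\omega$.

\item Every definable set $V$ of finite Lascar rank in $\DCF_{0,m}$ satisfies $\RM(V)<\omega^m$. Indeed, a differentially transcendental element has infinite Lascar rank, so each type in $V$ has a Kolchin polynomial of degree $\tau<m$. McGrail's upper bound~\cite{McGrail} shows that such a type has Morley rank less than $\omega^{\tau+1}$.
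\end{enumerate}
\end{remark}

Proposition~\ref{ranks} holds for every $m$, so the bound $\omega^{m-1}$ comes only from our supply of admissible algebras. For instance, an admissible algebra with two derivations and a point of infinite Cantor--Bendixson rank would settle the last case of Kowalski's question. We do not know whether one exists.

\begin{question}
For $m\geqslant2$, does every definable set of finite Lascar rank in $\DCF_{0,m}$ have Morley rank less than $\omega^{m-1}$?
\end{question}

\end{document}
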